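\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\can}{\operatorname{can}}

\begin{document}

\title[Galois objects in dimension $p^3$ via Hilbert's Theorem 90]{Galois objects and cocycle deformations for Masuoka's Hopf algebras via Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be an odd prime. Mej\'{\i}a Casta\~no, Montgomery, Natale, Vega and Walton counted the Galois objects of the $p+1$ noncommutative, noncocommutative, semisimple Hopf algebras of dimension $p^3$, and proved that all cocycle deformations of these Hopf algebras are trivial. We give a short proof of their theorem that uses neither fusion categories nor group cohomology. It lists the Galois objects by generators and relations, one for each solution in $\F_p$ of a single equation of degree at most two.
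\end{abstract}

\maketitle

\section{Introduction}

The base field $\kk$ is algebraically closed and has characteristic zero. Except in the appendix, $p$ denotes an odd prime.

\medbreak
The {\sf Galois objects} and {\sf cocycle deformations} of Masuoka's semisimple Hopf algebras of dimension $p^3$ were determined in \cite[Theorem~1.3]{MMNVW} through the theory of group-theoretical fusion categories. Our purpose is to derive that theorem directly from the presentation of the Hopf algebras. We first fix the terminology. Let $H$ and $L$ be finite-dimensional Hopf algebras.

\medbreak\noindent{\sf (Bi)Galois objects.}~~Consider a right $H$-comodule algebra $R\neq0$, with coaction $\rho$. It is a {\it right $H$-Galois object} when $R^{\co H}=\kk$ and the map
$$\can:R\otimes R\to R\otimes H,\qquad r\otimes s\mapsto(r\otimes1)\rho(s),$$
is bijective. It is {\it trivial} when it is isomorphic to $(H,\Delta)$. For a left coaction $\lambda$, the map to use is $r\otimes s\mapsto\lambda(r)(1\otimes s)$. An algebra with commuting left $L$-Galois and right $H$-Galois coactions is an {\it $(L,H)$-biGalois object}.

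\medbreak\noindent{\sf Cocycle deformations.}~~An invertible normalized Hopf 2-cocycle $\sigma:H\otimes H\to\kk$ gives the coalgebra $H$ a new product
$$h\ast h'=\textstyle\sum\sigma(h_{(1)},h'_{(1)})\,h_{(2)}h'_{(2)}\,\sigma^{-1}(h_{(3)},h'_{(3)}).$$
The resulting Hopf algebra $H^\sigma$ is a {\it cocycle deformation} of $H$ \cite{doi}. It is {\it trivial} when it is isomorphic to $H$.

\medbreak
The only result on these notions that we quote is Schauenburg's standard link between them.

\begin{proposition}[{\cite[Section~3]{sch}}]\label{link}
Let $H$ be a finite-dimensional Hopf algebra.
\begin{enumerate}
\item Each right $H$-Galois object $R$ can be made into an $(L,H)$-biGalois object for some Hopf algebra $L=:L(R,H)$, and $R$ determines $L$ up to isomorphism.
\smallskip
\item Each cocycle deformation $H^\sigma$ is isomorphic to $L(R,H)$ for some right $H$-Galois object $R$, namely the crossed product $\kk\#_\sigma H$.\qed
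\end{enumerate}
\end{proposition}

Masuoka \cite{masuoka-pp} attached a Hopf algebra $A_{\zeta,g}$ to each primitive $p$th root of unity $\zeta$ and each element $g$ of a certain group of order $p$; see Definition~\ref{def-A}. He showed that, for fixed $\zeta$, fixed $g\neq1$ and a quadratic nonresidue $t$ modulo $p$,
$$A_{\zeta,1},\ A_{\zeta^t,1},\ A_{\zeta,g},\ A_{\zeta^2,g},\ \dots,\ A_{\zeta^{p-1},g}$$
is a complete list of the noncommutative, noncocommutative, semisimple Hopf algebras of dimension $p^3$. Since $\zeta$ and $g$ are arbitrary in the next statement, it covers the whole list, and so contains all of \cite[Theorem~1.3]{MMNVW}.

\begin{theorem}[Theorems~\ref{galois} and~\ref{deform}]\label{main}
Let $H=A_{\zeta,g}$, where $\zeta$ is any primitive $p$th root of unity.
\begin{enumerate}
\item Let $p=3$. If $g=1$, every right $H$-Galois object is trivial. If $g\neq1$, there are exactly two isomorphism classes of right $H$-Galois objects.
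\smallskip
\item Let $p>3$. If $g\neq1$, every right $H$-Galois object is trivial. If $g=1$, there are exactly $p$ isomorphism classes of right $H$-Galois objects.
\smallskip
\item In all cases, $L(R,H)\cong H$ for every right $H$-Galois object $R$, and every cocycle deformation of $H$ is trivial.
\end{enumerate}
\end{theorem}

The proof goes as follows. A form of Hilbert's Theorem 90 places counterparts $U,V,X$ of the three generators of $H$ inside any Galois object. Their relations are forced, up to one parameter $c\in\F_p$ given by $XV=\zeta^cVX$. The only constraint on $c$ is that $X$ must commute with $X^p$, and this yields (1) and (2). For (3), the formula that defines the right coaction also defines a left one.

\medbreak
By comparison, parts (1) and (2) are obtained in \cite{MMNVW} from the classification of fiber functors on group-theoretical categories, the Kac exact sequence, and computations with 3-cocycles. Part (3) is deduced there from Masuoka's classification together with Natale's determination of the categorical Morita classes in dimension $p^3$ \cite[Appendix~B]{MMNVW}. The Morita classes of all pointed fusion categories of that dimension were later found with spectral sequences \cite{MMU}. We neither use nor reprove any of these classifications.

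\medbreak
Describing Galois objects by lifting generators is a known strategy. It was applied to Taft algebras in \cite{ma-cleft,sch-taft}, and the use of one formula for several coactions is familiar from \cite{bichon}. In even dimension, results parallel to Theorem~\ref{main} are due to Masuoka \cite{ma-contemp} and to Xiong and Yu \cite{XY}. Hilbert's Theorem 90 for Hopf-Galois extensions is also known; see Nuss and Wambst \cite[Theorem~1.2 and Corollary~1.3]{NW}. We include a proof of the case we need.

\medbreak
Section~\ref{s-h90} contains that proof, and Section~\ref{s-ppp} presents the Hopf algebras. Parts (1) and (2) of Theorem~\ref{main} are proved in Section~\ref{s-galois}, where we also answer a question from \cite{MMNVW} about inflation. Part (3) is proved in Section~\ref{s-deform}. Appendix~\ref{s-pqq}, on which nothing else depends, gives a counterexample to one assertion in the separate theorem of \cite{MMNVW} on dimension $pq^2$.

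\section{Galois objects and Hilbert's Theorem 90}\label{s-h90}

In this section $H$ is any finite-dimensional Hopf algebra and $(R,\rho)$ is a right $H$-Galois object. The facts below are standard, and we deduce them from the definition.

\begin{lemma}\label{basic}
We have $\dim R=\dim H$. Every comodule algebra map $\phi:R'\to R$ from a right $H$-Galois object $R'$ is bijective.
\end{lemma}

\begin{proof}
Since $\can$ is left $R$-linear, $R\otimes R$ is a finitely generated left $R$-module. So $\dim R$ is finite, and then $\dim R=\dim H$. Next, $\can(R\otimes\phi(R'))$ is a left $R$-submodule of $R\otimes H$ that contains $(\phi\otimes\id)\can(R'\otimes R')\supseteq1\otimes H$. Hence $R\otimes\phi(R')=R\otimes R$. Thus $\phi$ is onto, and $\dim R'=\dim R$.
\end{proof}

The next proof is the usual argument for the vanishing of first Amitsur cohomology over a field.

\begin{lemma}[Hilbert's Theorem 90]\label{h90}
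Let $T$ be a unit of $R\otimes H$ such that
\begin{equation}\label{cocycle}
(\id\otimes\Delta)(T)=(\rho\otimes\id)(T)\,(T\otimes1).
\end{equation}
Then $\rho(X)=T(X\otimes1)$ for some unit $X\in R$.
\end{lemma}

\begin{proof}
Write $T^{-1}=\can(\sum_{i=1}^Nr_i\otimes s_i)$, where both families $(r_i)$ and $(s_i)$ are linearly independent. Inverting \eqref{cocycle} gives
$$(\id\otimes\Delta)(T^{-1})=(T^{-1}\otimes1)\,(\rho\otimes\id)(T^{-1}).$$
Pull this back along the bijection $(\can\otimes\id)(\id\otimes\can)$, which sends $r\otimes s\otimes t$ to $\sum rs_{(0)}t_{(0)}\otimes s_{(1)}t_{(1)}\otimes t_{(2)}$. The result is
$$\sum_ir_i\otimes1\otimes s_i=\sum_{i,j}r_i\otimes s_ir_j\otimes s_j,$$
so $s_ir_j=\delta_{ij}$. As $R$ is finite-dimensional, $X:=r_1$ is a unit with inverse $s_1$, and therefore $N=1$. Thus $T^{-1}=(X\otimes1)\rho(X)^{-1}$.
\end{proof}

For a group-like element $h\in H$, we say that $y\in R$ has \emph{degree} $h$ if $\rho(y)=y\otimes h$.

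\begin{corollary}\label{line}
The elements of degree $h$ form a line, spanned by a unit.
\end{corollary}

\begin{proof}
Lemma~\ref{h90} with $T=1\otimes h$ gives a unit $X$ of degree $h$. If $y$ has degree $h$, then $yX^{-1}\in R^{\co H}=\kk$.
\end{proof}

\section{Semisimple Hopf algebras of dimension $p^3$}\label{s-ppp}

In this section we present $A_{\zeta,g}$ as a member of a slightly larger family of algebras, and make the computation that separates $p=3$ from $p>3$.

\medbreak
Fix a primitive $p$th root of unity $\zeta$. Let $F=\F_p\times\F_p$ and $K=\kk^F$. We view $K\otimes K$ as the algebra of functions on $F\times F$, so that $\Delta(f)(s,t)=f(s+t)$. The Hopf algebra $K$ has a basis of group-like elements $u^av^b$, $a,b\in\F_p$, where
$$u(i,j)=\zeta^i,\qquad v(i,j)=\zeta^j.$$
Let $e_r\in K$ be the characteristic function of $\{r\}\times\F_p$, so that $ue_r=\zeta^re_r$, and put
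$$J=\sum_{r\in\F_p}v^r\otimes e_r,\qquad\text{that is,}\qquad J\big((i,j),(r,\ell)\big)=\zeta^{jr}.$$
Being a bicharacter, $J$ satisfies
\begin{equation}\label{J}
J(s+t,w)J(s,t)=J(s,t+w)J(t,w),\qquad J(s,0)=J(0,s)=1.
\end{equation}

For $c\in\F_p$, define $\theta_c:F\to F$ by $\theta_c(i,j)=(i+j,\,j+c)$. Then $u\circ\theta_c=uv$, $v\circ\theta_c=\zeta^cv$, and
\begin{equation}\label{iterate}
\theta_c^n(i,j)=\big(i+nj+\tbinom n2c,\ j+nc\big).
\end{equation}
In particular $\theta_c^p=\id$, because $p$ is odd.

\begin{definition}[$E(c,m)$]
For $c,m\in\F_p$ with $cm=0$, let $E(c,m)$ be the algebra generated by $K$ and an element $X$, subject to
$$Xf=(f\circ\theta_c)X\quad(f\in K),\qquad X^p=v^m.$$
\end{definition}

The first relation defines a skew polynomial ring over $K$, in which the monic polynomial $X^p-v^m$ is central. Hence $E(c,m)=\bigoplus_{n=0}^{p-1}KX^n$ has dimension $p^3$, and $X$ is a unit.

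\begin{definition}[$A_{\zeta,g}$, \cite{masuoka-pp}]\label{def-A}
Let $g\in K$ be a $\theta_0$-invariant group-like element, so that $g=v^m$ with $m\in\F_p$. The Hopf algebra $H_m:=A_{\zeta,g}$ is the algebra $E(0,m)$, with its generator written $x$ instead of $X$. It has $K$ as a Hopf subalgebra, and
$$\Delta(x)=J(x\otimes x),\qquad\epsilon(x)=1.$$
\end{definition}

Define $\kappa\in\F_p$ by $\kappa=1$ if $p=3$, and $\kappa=0$ if $p>3$.

\begin{lemma}\label{power}
Let $c,d\in\F_p$ with $cd=0$. Let $R$ and $S$ be algebras containing $K$, and suppose that $X\in R$ and $Y\in S$ satisfy $Xf=(f\circ\theta_c)X$ and $Yf=(f\circ\theta_d)Y$ for all $f\in K$. Then $Z=J(X\otimes Y)\in R\otimes S$ satisfies
$$Z\,\Delta(f)=\Delta(f\circ\theta_{c+d})\,Z\quad(f\in K),\qquad Z^p=v^{\kappa d}X^p\otimes v^{-\kappa c}\,Y^p.$$
\end{lemma}

\begin{proof}
The first identity holds because $\theta_c(s)+\theta_d(t)=\theta_{c+d}(s+t)$. For the second, $Z^p=P\,(X^p\otimes Y^p)$ with $P=\prod_{n=0}^{p-1}J\circ(\theta_c^n\times\theta_d^n)$. Summing over $0\le n\le p-1$, we have in $\F_p$
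$$\textstyle\sum1=\sum n=0,\qquad\sum n^2=-\kappa,\qquad\sum\binom n2=\binom p3=\kappa.$$
By \eqref{iterate} and $cd=0$, the value of $P$ at $((i,j),(r,\ell))$ is therefore $\zeta$ raised to the power
$$\sum_{n=0}^{p-1}(j+nc)\big(r+n\ell+\tbinom n2d\big)=\kappa dj-\kappa c\ell.$$
So $P=v^{\kappa d}\otimes v^{-\kappa c}$.
\end{proof}

\section{Galois objects for Masuoka's Hopf algebras}\label{s-galois}

In this section we fix $H=H_m$ and list its right Galois objects. Let
$$C=\{c\in\F_p:\ c\,(m-\kappa c)=0\},\qquad R_c=E(c,\,m-\kappa c)\quad\text{for }c\in C.$$

\begin{proposition}\label{exist}
For each $c\in C$, the formulas
$$\rho(f)=\Delta(f)\quad(f\in K),\qquad\rho(X)=J(X\otimes x)$$
make $R_c$ a right $H$-Galois object. These objects are pairwise non-isomorphic, and $R_0$ is the trivial one.
\end{proposition}

\begin{proof}
By Lemma~\ref{power} with $Y=x$ and $d=0$, the formulas respect the relations of $R_c$; in particular $\rho(X)^p=v^{m-\kappa c}\otimes v^{m-\kappa c}$. By \eqref{J}, the algebra map $\rho$ is coassociative and counital.

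We have $(K\otimes1)\Delta(K)=K\otimes K$, and $\rho(X)^n$ is a unit of $K\otimes K$ times $X^n\otimes x^n$. Hence
\begin{equation}\label{onto}
\can(R_c\otimes KX^n)=(R_c\otimes K)\,\rho(X)^n=R_c\otimes Kx^n.
\end{equation}
So $\can$ is onto, and it is bijective by dimension. A coinvariant element $y$ satisfies $\can(1\otimes y)=\can(y\otimes1)$ and is therefore a scalar. Thus $R_c$ is a Galois object. By definition $R_0=H$.

An isomorphism $R_c\to R_{c'}$ sends $v$ to a multiple of $v$, by Corollary~\ref{line}. It sends $X$ into $\rho^{-1}(R_{c'}\otimes Kx)=KX$, and every element $y$ of this subspace satisfies $yv=\zeta^{c'}vy$. Since $Xv=\zeta^cvX$ in $R_c$, we get $c=c'$.
\end{proof}

We now show that there are no others.

\begin{theorem}\label{galois}
Every right $H_m$-Galois object is isomorphic to $R_c$ for exactly one $c\in C$. Consequently, parts {\rm(1)} and {\rm(2)} of Theorem~\ref{main} hold.
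\end{theorem}

\begin{proof}
Let $(R,\rho)$ be a right $H$-Galois object.

\medbreak
\underline{Generators}. By Corollary~\ref{line}, $R$ contains units $U$ and $V$ of degrees $u$ and $v$. Their $p$th powers are scalars, so we may assume that $U^p=V^p=1$. Since $UV$ and $VU$ have the same degree, they are proportional, and so $UV=\zeta^kVU$ for some integer~$k$.

The unit $J(1\otimes x)=\Delta(x)(x^{-1}\otimes1)$ lies in $\kk[v]\otimes H$. By coassociativity it satisfies \eqref{cocycle} with $\Delta$ in place of $\rho$. Apply the comodule algebra map $\kk[v]\to R$, $v\mapsto V$, to the first tensor factor. We obtain a solution of \eqref{cocycle} in $R\otimes H$, and Lemma~\ref{h90} gives a unit $X\in R$ with
\begin{equation}\label{rhoX}
\rho(X)=J_V(X\otimes x),\qquad\text{where }J_V=\sum_rV^r\otimes e_r.
\end{equation}

\medbreak
\underline{$U$ and $V$ commute}. The unit $J_V$ commutes with $V\otimes v$, while
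\begin{equation}\label{conj}
J_V^{-1}(U\otimes u)J_V=\sum_rV^{-r}UV^r\otimes ue_r=\sum_r\zeta^{kr}\,U\otimes ue_r=U\otimes u^{k+1}.
\end{equation}
It follows that $X^{-1}VX$ has degree $x^{-1}vx=v$, and that $X^{-1}UX$ has degree $x^{-1}u^{k+1}x=(uv^{-1})^{k+1}$. By Corollary~\ref{line},
\begin{equation}\label{normalize}
X^{-1}VX\in\kk^\times V,\qquad X^{-1}UX\in\kk^\times(UV^{-1})^{k+1}.
\end{equation}
Conjugating the relation $UV=\zeta^kVU$ by $X$ now gives $\zeta^{k(k+1)}=\zeta^k$. So $p$ divides $k^2$, and we may take $k=0$.

\medbreak
\underline{Relations}. By \eqref{normalize}, $XVX^{-1}$ and $XUX^{-1}$ are scalar multiples of $V$ and $UV$, respectively. All these elements have $p$th power $1$, so for some $b,c\in\F_p$,
$$XV=\zeta^c\,VX,\qquad XU=\zeta^b\,UVX.$$
Replace $V$ by $\zeta^bV$ and $X$ by $U^bX$. This preserves \eqref{rhoX}, because $(1\otimes u^b)J_V=J_{\zeta^bV}$, and it reduces us to the case $b=0$.

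The $p^2$ monomials in $U$ and $V$ are units of distinct degrees, so $u\mapsto U$, $v\mapsto V$ identifies $K$ with a comodule subalgebra of $R$. We then have
$$Xf=(f\circ\theta_c)X\quad(f\in K),\qquad\rho(X)=J(X\otimes x).$$
By Lemma~\ref{power}, $X^p$ has degree $v^{m-\kappa c}$, so after rescaling $X$ we have $X^p=v^{m-\kappa c}$. This element commutes with $X$, which means that $c(m-\kappa c)=0$. Hence $c\in C$, and there is a comodule algebra map $R_c\to R$. It is bijective by Lemma~\ref{basic}, and $c$ is unique by Proposition~\ref{exist}.

\medbreak
\underline{Counting}. Recall that $g=1$ exactly when $m=0$. If $p=3$, then $C=\{0,m\}$. If $p>3$, then $C=\F_p$ for $m=0$, and $C=\{0\}$ for $m\neq0$.
\end{proof}

\begin{remark}
The Hopf subalgebra $\kk[v]$ is central in $H$; let $\overline H=H/(v-1)H$. For $p>3$ and $g=1$, it is asked in \cite[Remark~6.9]{MMNVW} whether every right $H$-Galois object is an inflation $Z\,\square_{\overline H}\,H\subseteq Z\otimes H$ of a right $\overline H$-Galois object $Z$. The answer is no. An inflation contains the central element $1\otimes v$ of degree $v$, whereas $v$ is central in $R_c$ only for $c=0$. So every inflation is trivial.
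\end{remark}

\section{Cocycle deformations of Masuoka's Hopf algebras}\label{s-deform}

In this section we complete the proof of Theorem~\ref{main} by using Lemma~\ref{power} with the two tensor factors in opposite roles.

\begin{theorem}\label{deform}
We have $L(R,H_m)\cong H_m$ for every right $H_m$-Galois object $R$. Hence every cocycle deformation of $H_m$ is trivial.
\end{theorem}

\begin{proof}
By Theorem~\ref{galois} we may take $R=R_c$ with $c\in C$. Put $m'=m-2\kappa c$, and define $\lambda:R_c\to H_{m'}\otimes R_c$ by
$$\lambda(f)=\Delta(f)\quad(f\in K),\qquad\lambda(X)=J(x\otimes X).$$
By Lemma~\ref{power}, applied to $x\in H_{m'}$ and $X\in R_c$, these formulas respect the relations of $R_c$; in particular
$$\lambda(X)^p=v^{\kappa c+m'}\otimes v^{m-\kappa c}=\Delta(v^{m-\kappa c}).$$
By \eqref{J}, $\lambda$ is a coaction and commutes with $\rho$. As in \eqref{onto},
$$\lambda(X^nK)(1\otimes R_c)=\lambda(X)^n(K\otimes R_c)=x^nK\otimes R_c.$$
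So the left Galois map is bijective, and the left coinvariants are again the scalars. Thus $R_c$ is an $(H_{m'},H_m)$-biGalois object, and $L(R_c,H_m)\cong H_{m'}$ by Proposition~\ref{link}(1).

Since $c\in C$, either $c=0$ or $\kappa c=m$. Hence $m'=\pm m$. The automorphism $s\mapsto-s$ of $F$ commutes with $\theta_0$ and preserves $J$. Therefore
$$u\mapsto u^{-1},\qquad v\mapsto v^{-1},\qquad x\mapsto x$$
defines a Hopf algebra isomorphism $H_m\to H_{-m}$. This proves the first claim, and the second follows from Proposition~\ref{link}(2).
\end{proof}

\appendix

\section{A Galois object in dimension $pq^2$}\label{s-pqq}

In this appendix $p$ and $q$ are primes with $q\equiv1\bmod p$. It is stated in \cite[Theorem~1.5(1)]{MMNVW} that certain Hopf algebras $B_\lambda$ of dimension $pq^2$ have only trivial right Galois objects. The computation \eqref{conj} leads to a non-trivial one.

\medbreak
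Define $\zeta$, $K$, $u$, $v$, $e_r$ and $J$ as in Section~\ref{s-ppp}, with $q$ in place of $p$. The Hopf algebra $B_\lambda=\bigoplus_{n=0}^{p-1}Kx^n$ of \cite[Definition~7.2]{MMNVW} has the presentation
$$x^{-1}ux=u^\alpha,\qquad x^{-1}vx=v^\beta,\qquad x^p=1,\qquad\Delta(x)=J(x\otimes x),$$
for certain $\alpha,\beta\in\F_q^\times$ with $\alpha^p=\beta^p=1$ and $\alpha\beta\neq1$.

\begin{proposition}
The Hopf algebra $B_\lambda$ has a non-trivial right Galois object.
\end{proposition}

\begin{proof}
Define $k\in\F_q^\times$ by $(k+1)\alpha\beta=1$. Let $M$ be the $q^2$-dimensional algebra generated by $U,V$ with $U^q=V^q=1$ and $UV=\zeta^kVU$. Then $U\mapsto U^{1/\beta}$, $V\mapsto V^\beta$ is an automorphism of $M$ of order dividing $p$. Form the skew group algebra $R=\bigoplus_{n=0}^{p-1}MX^n$, with
$$X^{-1}UX=U^{1/\beta},\qquad X^{-1}VX=V^\beta,\qquad X^p=1.$$
Put $\rho(U)=U\otimes u$, $\rho(V)=V\otimes v$ and $\rho(X)=J_V(X\otimes x)$.

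These formulas define a coaction on $M$. They also define one on the subalgebra generated by $V$ and $X$, which is a copy of the right coideal subalgebra of $B_\lambda$ generated by $v$ and $x$. The one remaining relation is respected because, by \eqref{conj},
$$\rho(X)^{-1}\rho(U)\rho(X)=U^{1/\beta}\otimes u^{(k+1)\alpha}=\rho(U)^{1/\beta}.$$
So $R$ is a comodule algebra of dimension $pq^2$. Since $(M\otimes1)\rho(M)=M\otimes K$, we get $\can(R\otimes MX^n)=R\otimes Kx^n$ as in \eqref{onto}, and $R$ is a Galois object. It is not trivial, because its elements $U$ and $V$ of degrees $u$ and $v$ do not commute.
\end{proof}

\begin{thebibliography}{MMNVW}

\bibitem[Bi]{bichon} J. Bichon, \emph{Hopf-Galois objects and cogroupoids}, Rev. Un. Mat. Argentina \textbf{55} (2014), no.~2, 11--69.

\bibitem[Do]{doi} Y. Doi, \emph{Braided bialgebras and quadratic bialgebras}, Comm. Algebra \textbf{21} (1993), 1731--1749.

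\bibitem[Ma1]{ma-cleft} A. Masuoka, \emph{Cleft extensions for a Hopf algebra generated by a nearly primitive element}, Comm. Algebra \textbf{22} (1994), 4537--4559.

\bibitem[Ma2]{masuoka-pp} A. Masuoka, \emph{Self-dual Hopf algebras of dimension $p^3$ obtained by extension}, J. Algebra \textbf{178} (1995), 791--806.

\bibitem[Ma3]{ma-contemp} A. Masuoka, \emph{Cocycle deformations and Galois objects for some cosemisimple Hopf algebras of finite dimension}, Contemp. Math. \textbf{267} (2000), 195--214.

\bibitem[MMU]{MMU} K. Maya, A. Mej\'{\i}a Casta\~no and B. Uribe, \emph{Classification of pointed fusion categories of dimension $p^3$ up to weak Morita equivalence}, arXiv:1808.05139.

\bibitem[MMNVW]{MMNVW} A. Mej\'{\i}a Casta\~no, S. Montgomery, S. Natale, M. D. Vega and C. Walton, \emph{Cocycle deformations and Galois objects for semisimple Hopf algebras of dimension $p^3$ and $pq^2$}, arXiv:1610.03810. Statements are cited from the arXiv text.

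\bibitem[NW]{NW} P. Nuss and M. Wambst, \emph{Non-abelian Hopf cohomology}, J. Algebra \textbf{312} (2007), 733--754; arXiv:math/0511712.

\bibitem[Sc1]{sch} P. Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24} (1996), 3797--3825.

\bibitem[Sc2]{sch-taft} P. Schauenburg, \emph{Bi-Galois objects over the Taft algebras}, Israel J. Math. \textbf{115} (2000), 101--123.

\bibitem[XY]{XY} R. Xiong and Z. Yu, \emph{Cocycle deformations and Galois objects of semisimple Hopf algebras of dimension $16$}, arXiv:1704.05354.

\end{thebibliography}

\end{document}
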